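\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{result}{Result}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\MC}{\operatorname{MaxCut}}
\newcommand{\Bis}{\operatorname{Bis}}

\title{Cut Sparsifiers Are Optimal for Max-Cut, Bisection\\ and Sparsest Cut in Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that estimating the maximum cut value of an $n$-vertex simple graph within a factor $1\pm\eps$ requires $\Omega(\eps^{-2}n\log(2+\eps^2n))$ bits of randomized two-party communication, for every $n^{-1/2}\le\eps\le\eps_0$, where $\eps_0$ is an absolute constant. One pass of uniform edge sampling matches this bound. This determines the space complexity of the problem in insertion-only streams up to a constant factor, for every constant number of passes. Liu, Nguyen, Singer, and Woodruff (2026) had obtained streaming bounds of this order for algorithms that output a cut and for deterministic algorithms. For randomized estimation of the value we know of no earlier bound with this dependence on $\eps$, even for one pass, and of none above $\Omega(n)$ for constant $\eps$. The same lower bound holds for minimum bisection, weighted sparsest cut, and correlation clustering with two clusters. Thus the recent $\Ot(n/\eps)$-space algorithms for minimum cut have no analogue for these problems, even with polylogarithmically many passes.
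\end{abstract}

\section{Introduction}

Minimum cut, maximum cut, minimum bisection and sparsest cut are among the basic optimization problems on graphs. In the streaming model, where the edges arrive in an arbitrary order and memory is the scarce resource, a single algorithm handles all four. It maintains a cut sparsifier~\cite{BK96}, which preserves every cut within a factor $1\pm\eps$, and solves the problem on the sparsifier at the end. This takes $\Ot(n/\eps^2)$ bits\footnote{$\Ot(\cdot)$ hides factors polylogarithmic in $n$. As usual in this area, running time is unrestricted.} in insertion-only streams~\cite{AG09}, in dynamic streams~\cite{AGM12}, and under general turnstile updates~\cite{LMW26}.

Any data structure that preserves all cuts needs about $n/\eps^2$ bits~\cite{ACK16,CKST19}. An algorithm that reports one optimum value is not bound by this, and for minimum cut the difference is real. Ding et al.~\cite{DGL25} solve minimum cut in $\Ot(n/\eps)$ bits in insertion-only streams. Liu, Nguyen, Shah, and Woodruff~\cite{LNSW26b} achieve the same bound under general turnstile updates. They also extend it to minimum $k$-cut for fixed $k$ and to evaluating a given two-clustering. These algorithms evaluate polynomially many candidate cuts with a \emph{for-each} sketch, which is accurate on any one cut chosen in advance. The other three problems can have exponentially many near-optimal cuts, so this method does not apply to them. It has remained possible that some other method does.

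The best studied of the three is Max-Cut. For one pass, a sequence of papers~\cite{KK15,KKS15,KKSV17} led to the $\Omega(n)$ lower bound of Kapralov and Krachun~\cite{KK19} for any approximation of the value better than $2$. The multi-pass bounds of~\cite{AKSY20,AN21,FMW25} also concern sublinear space. Recently Liu, Nguyen, Singer, and Woodruff~\cite{LNSW26a} went beyond linear space. They proved a tight $\Omega(\eps^{-2}n\log(\eps^2n))$ streaming bound for algorithms that \emph{output} a near-maximum cut, and an $\Omega(\eps^{-2}n\log n)$ bound for \emph{deterministic} algorithms that estimate its value.

Neither theorem covers randomized estimation of the value, and minimum cut shows why that case needs its own argument. There, deterministic algorithms need $\Omega(n/\eps^2)$ bits while randomized ones need only $\Ot(n/\eps)$~\cite{DGL25}.

\begin{question}\label{q:main}
Can a randomized streaming algorithm, possibly making several passes, estimate the value of the maximum cut, the minimum bisection, or the sparsest cut in substantially less space than a cut sparsifier?
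\end{question}

\subsection{Our results}

The answer to Question~\ref{q:main} is no. We prove this in the two-party communication model with unlimited interaction, so the bounds apply to any number of passes. Throughout, $n^{-1/2}\le\eps\le\eps_0$ for a small absolute constant $\eps_0$.

\begin{result}[Formalized in Theorem~\ref{thm:maxcut}]
A randomized $p$-pass algorithm that estimates the maximum cut value of a simple graph within a factor $1\pm\eps$ needs $\Omega(\eps^{-2}n\log(2+\eps^2n)/p)$ bits of space, even in insertion-only streams. For constant $p$ this is optimal up to a constant factor.
\end{result}

At one end of the range, a sufficiently good constant-factor estimate needs $\Omega(n\log n)$ bits of communication. At the other end, an estimate with additive error $cn^{3/2}$, for a small constant $c$, needs $\Omega(n^2)$ bits. That is as much as sending the whole graph. A cut query can be answered with $O(\log n)$ bits of communication, so the theorem also shows that the $\Ot(n/\eps^2)$-query algorithms of~\cite{RSW18,PRW24} are optimal for Max-Cut up to logarithmic factors.

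Our hard instance needs only a global balance condition on the cut. As a consequence it also applies to the two minimization problems, although no approximation-preserving reduction from Max-Cut to them is known.

\begin{result}[Formalized in Theorem~\ref{thm:bisection}]
The same lower bound holds for estimating the minimum bisection of a simple graph and the sparsest cut of a weighted graph.
\end{result}

Finally, we separate evaluation from optimization in correlation clustering. The cost of a fixed two-clustering can be estimated in one pass and $\Ot(n/\eps)$ bits~\cite{LNSW26b}, but the optimum cost cannot.

\begin{result}[Formalized in Corollary~\ref{cor:cc}]
The same lower bound holds for estimating the minimum disagreement cost of a two-clustering.
\end{result}

Cut sparsifiers solve each of these problems in one pass. Hence all the bounds are tight up to polylogarithmic factors, in both insertion-only and dynamic streams, for up to polylogarithmically many passes. We have not optimized $\eps_0$, and the value given by the proof is very small.

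\subsection{Technical Overview}

Let $d=\Theta(1/\eps^2)$. We build a graph of average degree $\Theta(d)$ whose optimum moves by $\Theta(n\sqrt d)$ according to the answer to a hard communication problem.

\paragraph{Why independent gadgets fail.}
The lower bound for cut sketches in~\cite{ACK16} hides information in many small disjoint gadgets. The maximum cut of such a graph is a sum over the gadgets, and a sample of them estimates it. We need an instance in which a small, unknown part of the input affects the whole graph.

\paragraph{Storing many strings in one sparse graph.}
Alice has $m=\Theta(n)$ variables $y_j$. Each has $d$ neighbors in a smaller set of variables $z$, one in each of $d$ sections of size $L=\Theta(n/d)$. An assignment of signs to $z$ gives $y_j$ a \emph{readout}, the centered sum of the signs of its neighbors. A typical readout has size $\sqrt d$, which is a $\Theta(\eps)$ fraction of the degree.

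Alice can choose her edges so that $K=d\log L$ particular assignments to $z$ read out $K$ different $m$-bit strings, each with constant correlation. The factor $d$ comes from the rows of a Hadamard matrix. The factor $\log L$ comes from the bits in the name of each neighbor. A Gaussian coupling ensures that uniformly random strings produce an exactly uniform choice of neighbors.

\paragraph{A test that is expensive for every string.}
Bob attaches his own edges to the same $y_j$. We also join $y_j$ to four random variables from a third set $x$, by public edges of weight $\Theta(\sqrt d)$. The best choice of $y_j$ earns the absolute value of a sum of six terms, and this is correlated with the product of their six signs. So the optimum rises by $\Omega(m\sqrt d)$ if, for just one of the $K$ indices, the coordinatewise product of Alice's and Bob's strings is a noisy word of the code defined by the $4$-tuples. This code has linear dual distance, which makes the test cost $\Omega(m)$ bits for one index. A corruption argument gives $\Omega(Km)$ bits for all of them.

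\paragraph{No consistency checks are needed.}
Nothing forces $z$ to be one of the $K$ intended assignments. Instead, we make $m$ a large constant multiple of the number of $z$ and $x$ variables. On uniformly random inputs, a union bound then shows that no assignment to them does noticeably better than a typical one.

\paragraph{From quadratic forms to simple graphs.}
The construction so far has heavy edges and negative coefficients. We replace the heavy edges by $O(m)$ new variables with sparse random neighborhoods. Together these compute a Euclidean norm, which is nearly linear in the heavy terms. The remaining negative coefficients have size $O(d/n)$, and a uniform background weight absorbs them. The background is constant on bisections and largest on balanced cuts, so it suits both minimum bisection and Max-Cut. A constant blow-up and random rounding then give a simple graph.

\subsection{Related Work}

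The closest earlier work is~\cite{LNSW26a}, described above. For exact weighted Max-Cut, Bacrach et al.~\cite{BCD19} proved a near-quadratic distributed lower bound by a reduction from set disjointness.

Several ingredients of our proof have earlier sources. Signals of relative size $1/\sqrt d$ underlie the sketching lower bound of~\cite{ACK16}. Hadamard encodings appear in the for-each lower bound of~\cite{CLL24}. Reading one bit of a name by a dictator function is the idea of the long code~\cite{BGS98}. Random sparse parities with no short dependencies were used for query lower bounds in~\cite{BOT02}. Feige~\cite{Fei02} used the pseudorandomness of random constraints to reach minimum bisection. Our communication bound uses the corruption method~\cite{Raz92}, together with the superadditivity of information as in~\cite{BJKS04}. The gadget for heavy edges is a sparse version of the random embedding of $\ell_2$ into $\ell_1$~\cite{FLM77}.

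\section{Preliminaries}

\paragraph{Basic notation.}
Logarithms are in base $2$, and $[n]=\{1,\dots,n\}$. We write $t_+=\max\{t,0\}$ and often use the inequality $(t-c)_+\le t^2/(4c)$, valid for $c>0$. For a quadratic form $Q$, we write $\max Q$ for its maximum over $\pm1$ assignments and $Q(\one)$ for its value at the all-ones assignment.

\subsection{Streaming and communication models}

In the two-party model, Alice and Bob hold disjoint sets of edges on the vertex set $[n]$. They share random coins and may exchange any number of messages. A protocol \emph{estimates} a quantity if, on every input, its output is within a factor $1\pm\eps$ of that quantity with probability at least $2/3$. Taking the median of a constant number of runs raises this probability to $0.999$.

A $p$-pass insertion-only algorithm with $S$ bits of memory gives a protocol with $O(pS)$ bits of communication. The players run it on Alice's edges followed by Bob's, and hand over the memory at each boundary.

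\subsection{Cuts}

We describe a cut by a vector $\chi\in\{\pm1\}^n$. Its weight is
\[
w(\chi)=\frac12\sum_{u<v}w_{uv}(1-\chi_u\chi_v),
\]
and its \emph{imbalance} is $I(\chi)=\sum_v\chi_v$. The maximum cut value is $\MC(G)=\max_\chi w(\chi)$. For even $n$, the minimum bisection value $\Bis(G)$ is the minimum of $w(\chi)$ subject to $I(\chi)=0$. The \emph{sparsity} of a cut with sides $S$ and $[n]\setminus S$, both nonempty, is its weight divided by $|S|(n-|S|)$. The sparsest cut value is the minimum sparsity.

\subsection{Probabilistic Tools}

\begin{proposition}[Bounded differences~\cite{McD89}]\label{prop:mcd}
Let $f$ be a function of independent random variables, and suppose that changing the $i$-th variable changes $f$ by at most $c_i$. Then $\Pr[f>\E f+\lambda]\le\exp(-2\lambda^2/\sum_ic_i^2)$.
\end{proposition}

\begin{proposition}\label{prop:sums}
Let $S$ be a sum of independent mean-zero random variables, each of absolute value at most $2$, and let $\sigma^2$ be its variance. The following hold with absolute constants.
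\begin{enumerate}
\item[(a)] If $f$ is $1$-Lipschitz and $g\sim N(0,\sigma^2)$, then $|\E f(S)-\E f(g)|=O(1)$.
\item[(b)] For $\lambda>0$, $\Pr[|S|>\lambda]\le2\exp(-\Omega(\min\{\lambda^2/\sigma^2,\lambda\}))$.
\item[(c)] If $\sigma\ge1$, $0<\delta\le1$, and $S_1,\dots,S_N$ are independent copies of $S$, then the average of the $|S_i|$ is within $\delta\sigma$ of $\E|S|$, except with probability $2\exp(-\Omega(\delta^2N))$.
\end{enumerate}
\end{proposition}

Part (a) is the Wasserstein form of the Berry--Esseen theorem~\cite[Chapter 3]{CGS11}. Part (b) is Bernstein's inequality. By (b), $|S|/\sigma$ is subexponential when $\sigma\ge1$, and (c) is Bernstein's inequality for such variables~\cite[Section 2.8]{Ver18}.

We also use Sheppard's formula: if $g,g'$ are jointly Gaussian, centered, and have correlation $\rho$, then $\E[\sgn g\,\sgn g']=\frac2\pi\arcsin\rho$.

\section{Max-Cut lower bound}

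\begin{theorem}\label{thm:maxcut}
There is a constant $\eps_0>0$ such that, for $n^{-1/2}\le\eps\le\eps_0$, every protocol that estimates the maximum cut value of simple $n$-vertex graphs communicates
\[
\Omega\bigl(\eps^{-2}n\log(2+\eps^2n)\bigr)
\]
bits. One pass and $O(\eps^{-2}n\log(2+\eps^2n))$ bits of space suffice in insertion-only streams.
\end{theorem}

The upper bound is standard. Count the edges, and use reservoir sampling to keep a uniformly random set of $k=\Theta(n/\eps^2)$ of them, or all of them if there are fewer. Such a set can be stored in $O(k\log(2+n^2/k))$ bits. By Hoeffding's inequality and a union bound, the sample gives the fraction of edges crossing every cut within $\pm\eps/2$. This suffices because the maximum cut contains at least half of the edges.

The rest of the section proves the lower bound. Table~\ref{tab:notation} lists the parameters. We take $d$ larger than a sufficiently large absolute constant, and $o(1)$ denotes a quantity that tends to zero as $d\to\infty$, uniformly in $L$.

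\begin{table}[ht]
\centering\small
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Description\\
\midrule
$d$, $L\ge2$ & Powers of two: the number of sections and the size of a section\\
$\nu=dL$ & Number of variables in each of $z$, $z'$ and $x$\\
$m=\kappa\nu$, where $\kappa=10^9$ & Number of variables $y_j$, and length of each input string\\
$K=d\log L$ & Number of strings held by each player\\
$\tau=10\sqrt d$ & Weight of a heavy term\\
$\gamma=1/(100\kappa^2)$ & Relative dual distance of the code\\
\bottomrule
\end{tabular}
\caption{Notation for the hard instance.}\label{tab:notation}
\end{table}

\subsection{A hard communication problem}

Let $e=(e_1,\dots,e_m)$ be a sequence of $4$-tuples from $[\nu]$. For $x\in\{\pm1\}^\nu$, put
\[
c_j(x)=\prod_{i=1}^4x_{e_j(i)}.
\]
Call $e$ \emph{good} if $\E_x\prod_{j\in S}c_j(x)=0$ for every set $S\subseteq[m]$ with $1\le|S|\le\gamma m$, where $x$ is uniform.

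\begin{lemma}\label{lem:good}
If the $4m$ entries of $e$ are independent and uniform, then $e$ is good with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Let $|S|=i$. The expectation is nonzero only if the $4i$ entries of these tuples can be split into equal pairs. This has probability at most $(4i)^{2i}\nu^{-2i}$. Since $\binom mi\le(3m/i)^i$, the probability that $e$ is not good is at most
\[
\sum_{1\le i\le\gamma m}(48\kappa i/\nu)^i.
\]
The $i$-th term is at most $2^{-i}$, and for fixed $i$ it tends to zero. So the sum is $o(1)$.
\end{proof}

Alice and Bob receive matrices $A,B\in\{\pm1\}^{K\times m}$ from one of two distributions.
\begin{itemize}
\item In the \textbf{null} distribution $\mu_0$, the matrices are independent and uniform.
\item In the \textbf{planted} distribution $\mu_1$, we draw a row $k\in[K]$ and a vector $x\in\{\pm1\}^\nu$ uniformly and independently. We then draw $(A,B)$ with density
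\begin{equation}\label{eq:density}
\prod_{j=1}^m\Bigl(1+\tfrac12c_j(x)A_{kj}B_{kj}\Bigr)
\end{equation}
relative to $\mu_0$.
\end{itemize}
The players know $e$ but not $k$ or $x$.

\begin{lemma}\label{lem:comm}
Fix a good $e$. A randomized protocol that rejects with probability at least $0.99$ under $\mu_0$ and accepts with probability at least $0.99$ under $\mu_1$ communicates $\Omega(Km)$ bits.
\end{lemma}

\begin{proof}
Put $s=K(\gamma m-5)/8$. We first show that every rectangle $\mathcal A\times\mathcal B$ with $\mu_0(\mathcal A\times\mathcal B)\ge2^{-s}$ satisfies
\begin{equation}\label{eq:corruption}
\mu_1(\mathcal A\times\mathcal B)\ge\tfrac1{16}\,\mu_0(\mathcal A\times\mathcal B).
\end{equation}
Let $f_k$ be the density of row $k$ of a uniform element of $\mathcal A$, relative to the uniform distribution on $\{\pm1\}^m$. Define $g_k$ from $\mathcal B$ in the same way. By~\eqref{eq:density},
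\[
\frac{\mu_1(\mathcal A\times\mathcal B)}{\mu_0(\mathcal A\times\mathcal B)}
=\E_k\E_{a,b}\bigl[f_k(a)g_k(b)D(a,b)\bigr],
\qquad
D(a,b)=\E_x\prod_j\Bigl(1+\tfrac12c_j(x)a_jb_j\Bigr)\ge0,
\]
where $a,b\in\{\pm1\}^m$ are uniform.

Each of $\mathcal A,\mathcal B$ contains at least a $2^{-s}$ fraction of all matrices. Subadditivity of entropy gives $\sum_k\E[f_k\log f_k]\le s$, and likewise for $g_k$. So for at least half of the rows $k$, both $\E[f_k\log f_k]$ and $\E[g_k\log g_k]$ are at most $4s/K$.

Fix such a row and put $T=8s/K+2=\gamma m-3$. Since $t\log t\ge-1$ for all $t\geq 0$, we have $\E[f_k(\log f_k)_+]\le T/2$. By Markov's inequality, the truncation $f=f_k\cdot\one[f_k\le2^T]$ has $\E f\ge1/2$. It also has $\E f^2\le2^T$. Truncate $g_k$ to $g$ in the same way. Using $D\ge0$ and expanding in the Fourier basis,
\[
\E_{a,b}[f_kg_kD]\ge\E_{a,b}[fgD]
=\sum_{S\subseteq[m]}2^{-|S|}\,\E_x\Bigl[\prod_{j\in S}c_j(x)\Bigr]\widehat f(S)\widehat g(S).
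\]
The empty set contributes at least $1/4$. Sets with $1\le|S|\le\gamma m$ contribute nothing, because $e$ is good. By Cauchy--Schwarz and Parseval, the other sets contribute at most $2^{-\gamma m}2^T=1/8$ in absolute value. Thus half of the rows contribute at least $1/8$ each and the rest are nonnegative. This proves~\eqref{eq:corruption}.

Now take a protocol with at most $s-5$ bits of communication and fix its coins. It partitions the inputs into at most $2^{s-5}$ rectangles. Those with $\mu_0$-measure below $2^{-s}$ have total measure at most $1/32$. Hence
\[
\mu_1(\text{reject})\ge\tfrac1{16}\bigl(\mu_0(\text{reject})-\tfrac1{32}\bigr).
\]
Averaging over the coins, the right side exceeds $0.05$ while the left side is at most $0.01$. So the protocol uses more than $s-5=\Omega(Km)$ bits.
\end{proof}

\subsection{Encoding the inputs}

Let $H\in\{\pm1\}^{d\times d}$ be a Hadamard matrix, so that $HH^{\mathsf T}=d\cdot\mathrm{Id}$.

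\begin{lemma}\label{lem:coupling}
There is a joint distribution of $a,\sigma\in\{\pm1\}^d$ with the following properties. Each of $a$ and $\sigma$ is uniform. The pair $(-a,-\sigma)$ has the same law as $(a,\sigma)$. For every $r\in[d]$,
\[
\E[a_r(H\sigma)_r]\ge\tfrac2\pi\sqrt d.
\]
\end{lemma}

\begin{proof}
Draw $g\sim N(0,\mathrm{Id})$ in $\mathbb R^d$, and take $\sigma=\sgn(g)$ and $a=\sgn(Hg)$ coordinatewise. Both $g$ and $Hg/\sqrt d$ are standard Gaussian vectors, which gives the first two properties. The correlation of $(Hg)_r$ with $H_{rs}g_s$ is $1/\sqrt d$. By Sheppard's formula, $\E[a_rH_{rs}\sigma_s]\ge\frac2{\pi\sqrt d}$. Now sum over $s\in[d]$.
\end{proof}

Index the $K$ rows by pairs $(r,\ell)\in[d]\times[\log L]$. Index the positions within a section by vectors $q\in\{\pm1\}^{\log L}$. Alice encodes $A$ as follows.
\begin{enumerate}
\item For each $j\in[m]$ and $\ell\in[\log L]$, she takes $a=(A_{(r,\ell),j})_{r\in[d]}$. She samples $\sigma^{j,\ell}$ from the conditional law of $\sigma$ given $a$ in Lemma~\ref{lem:coupling}, independently for all $j,\ell$.
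\item For each $j\in[m]$ and each section $s\in[d]$, she sets $q(j,s)=(\sigma^{j,\ell}_s)_{\ell\in[\log L]}$.
\end{enumerate}
For variables $z_{s,q}\in\{\pm1\}$, her $j$-th \textbf{readout} is the linear form
\[
R_j(z)=\sum_{s=1}^d\Bigl(z_{s,q(j,s)}-\frac1L\sum_qz_{s,q}\Bigr).
\]
Bob encodes $B$ in the same way, obtaining positions $q'(j,s)$ and readouts $R'_j(z')$ on a separate set of variables $z'$. Under $\mu_0$, all the positions $q(j,s)$ and $q'(j,s)$ are independent and uniform.

For $y\in\{\pm1\}^m$ and $x\in\{\pm1\}^\nu$, let $\bar x$ be the average of the entries of $x$, and define
\begin{equation}\label{eq:Phi}
F_j=R_j(z)+R'_j(z')+\tau\sum_{i=1}^4x_{e_j(i)},
\qquad
\Phi(y,z,z',x)=\sum_{j=1}^my_jF_j-7\tau m\,\bar x^2.
\end{equation}
Maximizing over $y$ replaces $y_jF_j$ by $|F_j|$.

\subsection{Analysis}

In this subsection $e$ is random, as in Lemma~\ref{lem:good}. Probabilities are over $e$, the inputs, and the encodings. For $\omega\in\{\pm1\}^4$ write $\Sigma\omega=\omega_1+\dots+\omega_4$. Let
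\[
h(\omega)=\E_{g\sim N(0,2d)}\,|g+\tau\Sigma\omega|,
\]
and let $h_0$ be the average of $h$ over $\{\pm1\}^4$.

\begin{lemma}\label{lem:null}
Under $\mu_0$, with probability $1-o(1)$ we have $\max\Phi\le m(h_0+0.005\sqrt d)$.
\end{lemma}

\begin{proof}
Fix $z,z',x$. The sum $R_j(z)+R'_j(z')$ has $2d$ independent mean-zero terms. Each is bounded by $2$ and has variance at most $1$. By Proposition~\ref{prop:sums}(a), replacing this sum by a Gaussian of the same variance changes $\E|F_j|$ by $O(1)$. By Jensen's inequality, raising that variance to $2d$ can only increase the expectation. Therefore
\[
\E|F_j|\le\E h(\omega)+O(1),
\]
where the signs $\omega_i=x_{e_j(i)}$ are independent with mean $\bar x$.

We have $\E h(\omega)=\sum_{S\subseteq[4]}\widehat h(S)\bar x^{|S|}$. The function $h$ is even, so only sets of even size contribute. Flipping one sign changes $h$ by at most $2\tau$, so $|\widehat h(S)|\le\tau$ for $S\ne\emptyset$. There are seven nonempty sets of even size. Hence $\E h(\omega)\le h_0+7\tau\bar x^2$, and
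\[
\E\sum_j|F_j|-7\tau m\bar x^2\le m(h_0+O(1))\le m(h_0+0.001\sqrt d).
\]

The sum $\sum_j|F_j|$ depends on $2md$ independent positions, each of which changes it by at most $2$. It also depends on the $4m$ entries of $e$, each of which changes it by at most $2\tau$. The squares of these bounds add up to $1608md$. By Proposition~\ref{prop:mcd}, the sum exceeds its mean by $0.004m\sqrt d$ with probability at most $\exp(-10^{-8}m)=\exp(-10\nu)$. A union bound over the $2^{3\nu}$ choices of $z,z',x$ completes the proof.
\end{proof}

For the planted case we need to know how much the optimum gains from one correlated coordinate.

\begin{lemma}\label{lem:gain}
Fix $r\in[d]$. Let $(a,R)$ and $(b,R')$ be independent copies of the pair $(a_r,(H\sigma)_r)$ from Lemma~\ref{lem:coupling}. Let $\omega\in\{\pm1\}^4$ be uniform and independent of them. Then
\[
\E\bigl[ab\,\omega_1\omega_2\omega_3\omega_4\,|R+R'+\tau\Sigma\omega|\bigr]\ge0.04\sqrt d.
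\]
\end{lemma}

\begin{proof}
Note that $R$ is a sum of $d$ independent uniform signs, so $\E R^2=d$. We first bound $\E[ab|R+R'|]$, using the identity
\[
|R+R'|=\max\{|R|,|R'|\}+\sgn(R)\sgn(R')\min\{|R|,|R'|\}.
\]
The maximum contributes nothing, because $(a,R)$ has the same law as $(-a,-R)$. Put $\varphi(u)=\E\bigl[a\sgn(R)\one[|R|>u]\bigr]$. By independence,
\[
\E\bigl[ab|R+R'|\bigr]=\int_0^\infty\varphi(u)^2\,du.
\]
Moreover,
\[
\int_0^{\sqrt d}\varphi(u)\,du\ \ge\ \E[aR]-\E(|R|-\sqrt d)_+\ \ge\ \Bigl(\frac2\pi-\frac14\Bigr)\sqrt d.
\]
Cauchy--Schwarz on $[0,\sqrt d]$ gives $\E[ab|R+R'|]\ge(\frac2\pi-\frac14)^2\sqrt d\ge\sqrt d/7$.

Next, averaging over $\omega$ gives, for every real $u$,
\begin{align*}
\E_\omega\bigl[\omega_1\omega_2\omega_3\omega_4|u+\tau\Sigma\omega|\bigr]
&=\tfrac1{16}\bigl(|u+4\tau|-4|u+2\tau|+6|u|-4|u-2\tau|+|u-4\tau|\bigr)\\
&=-\tfrac\tau2+\tfrac38|u|-\tfrac12(|u|-2\tau)_++\tfrac18(|u|-4\tau)_+.
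\end{align*}
The last two terms together have absolute value at most $\frac12(|u|-2\tau)_+\le u^2/(16\tau)$. Substitute $u=R+R'$, multiply by $ab$, and take expectations. Since $\E[ab]=0$ and $\E u^2=2d$, the result is at least
\[
\frac38\cdot\frac{\sqrt d}7-\frac{2d}{16\tau}=\Bigl(\frac3{56}-\frac1{80}\Bigr)\sqrt d\ge0.04\sqrt d.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:planted}
Under $\mu_1$, with probability $1-o(1)$ we have $\max\Phi\ge m(h_0+0.015\sqrt d)$.
\end{lemma}

\begin{proof}
Condition on the planted row $k=(r,\ell)$ and the planted vector $x$. We may assume $|\bar x|\le\nu^{-1/4}$, which holds with probability $1-o(1)$. Evaluate $\Phi$ at this $x$ and at
\[
z_{s,q}=z'_{s,q}=H_{rs}\,q_\ell.
\]
Every section of $z$ sums to zero, so $R_j(z)=(H\sigma^{j,\ell})_r$. The same holds for Bob.

The variables $F_j$ are now independent and identically distributed. By~\eqref{eq:density}, in the notation of Lemma~\ref{lem:gain},
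\[
\E|F_j|=\E\Bigl[\bigl(1+\tfrac12ab\,\omega_1\omega_2\omega_3\omega_4\bigr)\,|R+R'+\tau\Sigma\omega|\Bigr],
\]
except that here the independent signs $\omega_i$ have mean $\bar x$. For each fixed $\omega$ the expectation is $O(\sqrt d)$. So making $\omega$ uniform changes the right side by $O(|\bar x|\sqrt d)=o(\sqrt d)$.

For uniform $\omega$, Proposition~\ref{prop:sums}(a) gives $\E|R+R'+\tau\Sigma\omega|\ge h_0-O(1)$. With Lemma~\ref{lem:gain}, this yields
\[
\E|F_j|\ge h_0+(0.02-o(1))\sqrt d.
\]
Each $|F_j|$ has variance $O(d)$. By Chebyshev's inequality, $\sum_j|F_j|\ge m(h_0+0.016\sqrt d)$ with probability $1-o(1)$. Finally, $7\tau m\bar x^2=o(m\sqrt d)$.
\end{proof}

\subsection{Removing the heavy terms}

The terms $\tau y_jx_{e_j(i)}$ in $\Phi$ have coefficients that grow with $d$. The next lemma simulates them with bounded coefficients, at the cost of only $O(m)$ new variables.

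\begin{lemma}\label{lem:hubs}
For all $\eta>0$ and $\Delta\ge1$ there is a constant $C$ such that the following holds when $C\le d\le m/2$. Let $U$ be a set of at most $2m$ sign variables. Let $\mathcal E$ be a multiset of at most $4m$ pairs of distinct variables from $U$, with each variable in at most $\Delta$ pairs.

Then there are sets $P$ and $W$ of at most $Cm$ new variables each, a number $\Gamma$, and a bilinear form $T$ between $W$ and $U\cup P$ with these properties. The coefficients of $T$ lie in $[-Cd/m,\,C]$. We have $|T(\one)|\le Cm\sqrt d$. For every assignment to $U$,
\[
\Bigl|\max_{P,W}T-\Gamma-\tau\sum_{\{u,v\}\in\mathcal E}uv\Bigr|\le\eta m\sqrt d.
\]
\end{lemma}

\begin{proof}
Let $M\ge16$ and $D$ be integers chosen below. In this proof, asymptotic notation hides only absolute constants. Take $|P|=Mm$ and $|W|=Dm$, and put $\theta=d/m\le1/2$.

An \emph{item} is either a pair $\{u,v\}\in\mathcal E$, with value $u+v$, or a variable of $P$, with its own value. Write $g_i$ for the value of item $i$. Draw independent Bernoulli$(\theta)$ variables $\xi_{wi}$ for all $w\in W$ and all items $i$, and set
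\[
S_w=\sum_i(\xi_{wi}-\theta)g_i.
\]
This is a linear form in the variables $U\cup P$, with coefficients in $[-\Delta\theta,\Delta]$.

Fix an assignment to $U\cup P$. Put $N=Mm+2|\mathcal E|$ and $Y=\sum_{\{u,v\}\in\mathcal E}uv$. Since $(u+v)^2=2+2uv$, the variance of $S_w$ is
\[
\theta(1-\theta)(N+2Y)=\sigma_0^2(1+2Y/N),\qquad\text{where }\sigma_0^2=\theta(1-\theta)N=\Theta(Md).
\]
Here $|2Y/N|\le8/M$. Suppose $d\ge M^4$. Proposition~\ref{prop:sums}(a) and a Taylor expansion of the square root give
\[
\E|S_w|=\sqrt{2/\pi}\,\sigma_0\bigl(1+Y/N\pm O(M^{-2})\bigr).
\]
By Proposition~\ref{prop:sums}(c), the average of $|S_w|$ over $w\in W$ satisfies the same estimate, except with probability $2\exp(-\Omega(Dm/M^4))$. There are at most $2^{(M+2)m}$ assignments. Let $D$ be a sufficiently large constant multiple of $M^5$. Then some outcome of $\xi$ makes the estimate hold for all assignments at once, and we fix this outcome.

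Define
\[
T=\lambda\sum_{w\in W}w\,S_w,\qquad\lambda=\frac{\tau N}{Dm\sqrt{2/\pi}\,\sigma_0}=O(1).
\]
For every assignment to $U\cup P$,
\[
\max_WT=\lambda\sum_w|S_w|=\tau N+\tau Y\pm O(\tau N/M^2).
\]
The error term is $O(m\sqrt d/M)$, which is at most $\eta m\sqrt d$ for a large enough $M$. Take $\Gamma=\tau N$. The same equation at the all-ones assignment gives $|T(\one)|=O(Mm\sqrt d)$.
\end{proof}

We now collect what the reduction has achieved.

\begin{proposition}\label{prop:form}
There is an absolute constant $C$ such that, for all large $d$ and all $L$, there is a good $e$ for which the following holds. Without communicating, Alice and Bob can turn $(A,B)$ into a multilinear quadratic form $Q=Q_1+Q_0$ on at most $Cm$ variables, with these properties.
\begin{enumerate}
\item Each pair of variables has a fixed owner, Alice or Bob, who knows its coefficient. The numbers $Q_1(\one)$ and $Q_0(\one)$ are fixed in advance and have absolute value at most $Cmd$.
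\item The variables are split into a left and a right side. Each monomial of $Q_1$ has one variable on each side and a coefficient in $[-Cd/m,\,C]$. The form $Q_0$ involves only left variables, and its coefficients have absolute value at most $Cd/m$.
\item There is a fixed number $\Lambda$ such that $\max Q\le\Lambda$ with probability at least $0.999$ under $\mu_0$, and $\max Q\ge\Lambda+m\sqrt d/200$ with probability at least $0.999$ under $\mu_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Delta=10^6\kappa$. Call one of the $4m$ pairs $\{y_j,x_{e_j(i)}\}$ \emph{crowded} if its $x$-variable lies in more than $\Delta$ of these pairs. For random $e$, the number of pairs containing a given $x$-variable is binomial with mean $4\kappa$, so its second moment is at most $20\kappa^2$. The expected number of crowded pairs is therefore at most $\nu\cdot20\kappa^2/\Delta=2\cdot10^{-5}m$. With probability at least $1/2$ there are at most $4\cdot10^{-5}m$ of them.

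Combine this with Lemmas~\ref{lem:good}, \ref{lem:null} and~\ref{lem:planted} and Markov's inequality. We can fix a good $e$ with at most $4\cdot10^{-5}m$ crowded pairs, for which the conclusions of Lemmas~\ref{lem:null} and~\ref{lem:planted} each hold with probability at least $0.999$.

Apply Lemma~\ref{lem:hubs} with $\eta=0.0005$ to the pairs that are not crowded, where $U$ consists of the variables $y$ and $x$. The resulting form $T$ does not depend on the inputs. Set
\[
Q_1=\sum_jy_j\bigl(R_j(z)+R'_j(z')\bigr)+T,
\qquad
Q_0=-7\tau m\,(\bar x^2-1/\nu).
\]
The left side consists of $y$, $x$ and $P$. The right side consists of $z$, $z'$ and $W$. Bob owns the pairs between $y$ and $z'$, and Alice owns all others.

The coefficients of a readout are $1-1/L$ and $-1/L$, where $1/L=\kappa d/m$, and they sum to zero. The coefficients of $Q_0$ equal $-14\tau m/\nu^2=-140\kappa^2\sqrt d/m$. Together with Lemma~\ref{lem:hubs}, this gives the first two properties.

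Dropping the crowded pairs changes $\Phi$ by at most $0.0004m\sqrt d$. Hence $\max Q$ differs from $\max\Phi$ by a fixed number plus an error of at most $0.001m\sqrt d$. The gap of $0.01m\sqrt d$ between Lemmas~\ref{lem:null} and~\ref{lem:planted} gives the third property.
\end{proof}

\subsection{From quadratic forms to simple graphs}

Let $C$ be as in Proposition~\ref{prop:form}. Let $t\ge1$ be an integer, and let $n$ be even with
\begin{equation}\label{eq:size}
2Ctm\le n\le4Ctm.
\end{equation}
Put $\alpha=Cd/m$ and $Q^\pm=Q_1\pm Q_0$. We define two weighted graphs $G^+$ and $G^-$ on $n$ vertices. Each variable is represented by $t$ vertices, its \emph{copies}. The remaining vertices, at least $n/2$ of them, are \emph{idle}. In $G^\pm$, a pair of copies of distinct variables $u,v$ has weight $\alpha$ plus the coefficient of $uv$ in $Q^\pm$. Every other pair has weight $\alpha$.

All weights lie in $[0,2C]$. The total weight is $\alpha\binom n2+t^2Q^\pm(\one)=O(t^2md)$. Here and below, hidden constants do not depend on $t$.

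\begin{lemma}\label{lem:graphs}
We have
\[
\MC(G^-)=\frac{\alpha n^2}4+\frac{t^2}2\bigl(Q^-(\one)+\max Q\bigr),
\qquad
\Bis(G^+)=\frac{\alpha n^2}4+\frac{t^2}2\bigl(Q^+(\one)-\max Q\bigr).
\]
Moreover, every cut $\chi$ of $G^+$ has weight at least $\Bis(G^+)-\alpha I(\chi)^2/4$.
\end{lemma}

\begin{proof}
Given a cut $\chi$, let $\bar\chi$ assign to each variable the average sign of its copies. The weight of $\chi$ in $G^\pm$ is
\begin{equation}\label{eq:cut}
\frac\alpha4\bigl(n^2-I(\chi)^2\bigr)+\frac{t^2}2\bigl(Q^\pm(\one)-Q^\pm(\bar\chi)\bigr).
\end{equation}
The forms are multilinear, so their extreme values over assignments in $[-1,1]$ are attained at $\pm1$ assignments. Every $\pm1$ assignment equals $\bar\chi$ for some $\chi$ with $I(\chi)=0$, because the idle vertices can cancel any imbalance.

We have $Q^+=Q$. Negating all right variables turns $-Q^-$ into $Q$, so $\max(-Q^-)=\max Q$. All three statements now follow from~\eqref{eq:cut}.
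\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxcut}]
It remains to prove the lower bound. By adding an isolated vertex, we may assume that $n$ is even.

Form a simple graph $\widehat G$ by including each pair independently with probability equal to its weight in $G^-$ divided by $2C$. Each player samples the pairs whose weights he or she owns, and Alice samples the pairs of fixed weight that involve an idle vertex or two copies of one variable. The two edge sets are disjoint.

The expected number of edges is $O(t^2md)$, and $n=O(tm)$. Apply Proposition~\ref{prop:sums}(b) and a union bound over the $2^n$ cuts. With probability $1-o(1)$, every cut of $\widehat G$ is within
\begin{equation}\label{eq:rounding}
O\bigl(\sqrt{n\cdot t^2md}+n\bigr)=O\bigl(t^{3/2}m\sqrt d\bigr)
\end{equation}
of its expected size.

By Proposition~\ref{prop:form} and Lemma~\ref{lem:graphs}, the value $\MC(G^-)/(2C)$ lies below one fixed threshold under $\mu_0$ and above another under $\mu_1$, each with probability at least $0.999$. The thresholds are $t^2m\sqrt d/(800C)$ apart. Fix $t$ to be a constant so large that~\eqref{eq:rounding} is at most a quarter of this gap. Then $\MC(\widehat G)$ has a gap of $\Omega(m\sqrt d)$ between the two cases, and its value is $O(md)$.

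So there is a constant $c>0$ such that, for $\eps\le c/\sqrt d$, an estimate of $\MC(\widehat G)$ distinguishes $\mu_0$ from $\mu_1$. After amplification, the total error probability in each case is below $0.01$. By Lemma~\ref{lem:comm}, the protocol communicates $\Omega(md\log L)$ bits.

Finally, we choose the parameters. Let $d$ be the largest power of two that is at most $c_1/\eps^2$, where
\[
c_1=\min\{c^2,\ 1/(4Ct\kappa)\}.
\]
Then $\eps\le c/\sqrt d$, and $d$ is as large as required once $\eps_0$ is small. Let $L$ be the largest power of two with $2Ct\kappa dL\le n$, so that~\eqref{eq:size} holds. Since $\eps^{-2}\le n$, we have $L\ge2$. Now $m=\Theta(n)$, $d=\Theta(\eps^{-2})$ and $L=\Theta(\eps^2n)$. Therefore
\[
md\log L=\Omega\bigl(\eps^{-2}n\log(2+\eps^2n)\bigr).\qedhere
\]
\end{proof}

\begin{remark}
The lower bound also applies to protocols that output a near-maximum cut. The players can share that cut and compute its exact value with $n+O(\log n)$ further bits, which is a small fraction of the bound once $\eps_0$ is small.
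\end{remark}

\section{Minimum bisection and sparsest cut}

The graph $G^+$ already encodes $\max Q$ in its minimum bisection. For sparsest cut we must also prevent small sets from being optimal. We do this by adding two large clusters that the optimum has to separate.

\begin{theorem}\label{thm:bisection}
There is a constant $\eps_0>0$ such that, for $n^{-1/2}\le\eps\le\eps_0$, estimating either of the following requires $\Omega(\eps^{-2}n\log(2+\eps^2n))$ bits of communication:
\begin{enumerate}
\item the minimum bisection value of a simple graph on $n$ vertices, where $n$ is even;
\item the sparsest cut value of a graph on $n$ vertices with polynomially bounded nonnegative integer weights, where $n$ is a multiple of $6$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, repeat the proof of Theorem~\ref{thm:maxcut} with $G^+$ in place of $G^-$. Lemma~\ref{lem:graphs} gives the same gap, in the opposite direction. The bound~\eqref{eq:rounding} holds for all cuts, and in particular for all bisections.

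For the second part, build $G^+$ with $t=1$ on $N=n/3$ vertices, and put $\beta=\Bis(G^+)$. Lemma~\ref{lem:graphs} and the inequality $\max Q\ge Q(\one)$ give $0\le\beta\le\alpha N^2/4$.

Add two clusters of $N$ new vertices each. Pairs inside a cluster have weight $5\alpha N^2$. Pairs between a cluster and $G^+$ have weight $3\alpha$. There are no edges between the two clusters. Alice holds all the new edges. We claim that the sparsest cut value is
\[
\phi=\frac{12\alpha N^2+4\beta}{9N^2},\qquad\text{which satisfies }\alpha<\phi<2\alpha.
\]
There are three kinds of cuts.
\begin{itemize}
\item A cut that splits a cluster has sparsity at least $5\alpha N^2/(9N^2/4)>2\alpha$.
\item If both clusters lie on one side, the other side is a set $S$ of vertices of $G^+$. The cut has weight at least $6\alpha N|S|$, so its sparsity is at least $2\alpha$.
\item Otherwise the cut separates the clusters.\end{itemize}
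In the third case, let $\chi$ be the restriction of the cut to $G^+$, and let $w(\chi)$ be its weight there. The full cut has weight $3\alpha N^2+w(\chi)$, and its sides have sizes $(3N\pm I(\chi))/2$. By Lemma~\ref{lem:graphs}, its sparsity is
\[
\frac{12\alpha N^2+4w(\chi)}{9N^2-I(\chi)^2}\ \ge\ \frac{9N^2\phi-\alpha I(\chi)^2}{9N^2-I(\chi)^2}\ \ge\ \phi.
\]
Equality holds when $\chi$ is a minimum bisection. This proves the claim.

The value $\beta$ has a gap of $\Omega(m\sqrt d)$ between $\mu_0$ and $\mu_1$, and $\alpha N^2=\Theta(md)$. So $\phi$ has a relative gap of $\Omega(1/\sqrt d)$. Rounding each weight to a multiple of $n^{-3}$ changes every sparsity by at most $n^{-3}=o(\alpha/\sqrt d)$. Multiplying by $n^3$ then makes the weights integers. We finish with Lemma~\ref{lem:comm} and the same choice of parameters as before, with $N$ in place of $n$ and a suitably smaller $c_1$.
\end{proof}

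\section{Two-cluster correlation clustering}

An instance of correlation clustering assigns to each pair of vertices a nonnegative cost for separating them and a nonnegative cost for placing them together. We consider the minimum total cost over all partitions into at most two clusters. The cost of a two-clustering is a cut value in an auxiliary graph on $2n$ vertices~\cite{LNSW26b}. A cut sparsifier therefore estimates the optimum in $\Ot(n/\eps^2)$ bits.

\begin{corollary}\label{cor:cc}
There is a constant $\eps_0>0$ such that, for $n^{-1/2}\le\eps\le\eps_0$, estimating the minimum cost of a two-clustering requires $\Omega(\eps^{-2}n\log(2+\eps^2n))$ bits of communication. This holds even when all costs are $0$ or $1$.
\end{corollary}

\begin{proof}
Given a simple graph $G=(V,E)$, charge $1$ for placing the endpoints of an edge together, and make all other costs zero. The optimum is $|E|-\MC(G)$, which is at most $\MC(G)$. The players compute $|E|$ with $O(\log n)$ bits. Subtracting an estimate of the optimum from $|E|$ gives an estimate of $\MC(G)$ with the same $\eps$. Now apply Theorem~\ref{thm:maxcut}.
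\end{proof}

\section*{AI disclosure}
This manuscript, including its proofs, was produced by an AI system.

\end{document}
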